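\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\CalI{\mathcal{I}}
\newcommand\CalW{\mathcal{W}}
\newcommand\hV{\hat V}
\newcommand\cV{\check V}
\newcommand\hCalV{\hat{\mathcal V}}
\newcommand\cCalV{\check{\mathcal V}}
\newcommand\hsigma{\hat\sigma}
\newcommand\csigma{\check\sigma}
\newcommand\hOmega{\hat\Omega}
\newcommand\cOmega{\check\Omega}
\newcommand\bfq{\mathbf{q}}
\newcommand\lieg{\mathfrak{g}}
\newcommand\liea{\mathfrak{a}}
\newcommand\lieb{\mathfrak{b}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}
\newcommand\pt[1]{\par\smallskip\noindent{\bf[#1]}\ }

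\begin{document}

\title{Commuting Flows and Superposition Formulas for\\ Exterior Differential Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this article we give a short proof of the theorem of Anderson, Fels and Vassiliou
\cite[Theorem 1.4]{AFV} that every Darboux integrable exterior differential system is, locally,
the quotient of a sum of two Pfaffian systems by the diagonal action of a Lie group.
Their theorem extends Vessiot's integration method \cite{Vessiot39}, \cite{Vessiot42} far beyond
scalar equations in the plane, and it underlies later work on B\"acklund transformations
\cite{AFBacklund} and on the Cauchy problem \cite{AFCauchy}. The proof given here obtains the
group, its actions and the quotient map from a single coordinate chart.

We first recall the terminology of \cite{AFV}. Everything is smooth, and integral manifolds
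need not be immersed. A Pfaffian system is a subbundle $W\subset T^*M$, and $\CalW$ is the
differential ideal generated by its sections. Given Pfaffian systems $W_1$ on $M_1$ and $W_2$ on
$M_2$, we write $\CalW_1+\CalW_2$ for the differential system on $M_1\times M_2$ which their
pullbacks generate. A \emph{superposition formula} for a differential system $\CalI$ on $M$ is a map
\[
	\Sigma\colon M_1\times M_2\to M \qquad\text{with}\qquad \Sigma^*\CalI\subset\CalW_1+\CalW_2 .
\]
It combines integral manifolds of $W_1$ and $W_2$ into integral manifolds of $\CalI$. It is
\emph{surjective} if every integral manifold of $\CalI$ is locally the image of an integral
manifold of $\CalW_1+\CalW_2$. If $G$ is a symmetry group of a differential system $\CalW$ on $N$,
with smooth quotient map $\bfq\colon N\to N/G$, then the \emph{quotient system} is
\[
	\CalW/G=\{\,\omega\in\Omega^*(N/G)\mid \bfq^*\omega\in\CalW\,\}.
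\]

\begin{Definition}\label{def:dec}
A differential system $\CalI$ on $M$ is \emph{decomposable} if each point has a neighborhood with a
coframe $\theta^1,\dots,\theta^r$, $\hsigma^1,\dots,\hsigma^p$, $\csigma^1,\dots,\csigma^q$
$(p,q\geq2)$ on which $\CalI$ has algebraic generators
\begin{equation}\label{eq:I}
	\CalI=\{\,\theta,\ \hOmega,\ \cOmega\,\}.
\end{equation}
Here $\hOmega$ is a non-empty finite list of $2$-forms involving only the $\hsigma$, and $\cOmega$ is
such a list involving only the $\csigma$. The \emph{singular systems} of $\CalI$ have algebraic
generators
\begin{equation}\label{eq:V}
	\hCalV=\{\,\theta,\ \hsigma,\ \cOmega\,\}
	\quad\text{and}\quad
	\cCalV=\{\,\theta,\ \csigma,\ \hOmega\,\}.
\end{equation}
They are \emph{Pfaffian} if they equal the differential ideals generated by
$\hV=\spn\{\theta,\hsigma\}$ and $\cV=\spn\{\theta,\csigma\}$.
\end{Definition}

We denote the terminal derived system of a Pfaffian system $V$ by $V^{(\infty)}$. As in
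\cite[Sections 2.2 and 4.1]{AFV}, it is assumed to be a subbundle whose annihilator is spanned, at
each point, by the sections of $\ann V$ and their iterated brackets. It is then the largest integrable
subbundle of $V$.

\begin{Definition}\label{def:pair}
Pfaffian systems $\hV$ and $\cV$ on $M$ form a \emph{Darboux pair} if
\pt{i} $\hV+\cV^{(\infty)}=T^*M=\cV+\hV^{(\infty)}$;
\pt{ii} $\hV^{(\infty)}\cap\cV^{(\infty)}=0$; and
\pt{iii} for each section $\omega$ of $\hV\cap\cV$, the form $d\omega$ is a section of
$\Lambda^2\hV+\Lambda^2\cV$.
\end{Definition}

We shall prove the following theorem.

\begin{Theorem}[Anderson, Fels, Vassiliou]\label{thm:main}
Let $\CalI$ be a decomposable differential system on $M$ whose singular systems are Pfaffian and
form a Darboux pair, and let $o\in M$. There are Pfaffian systems $W_1$ on $M_1$ and $W_2$ on $M_2$,
and a Lie group $G$ acting freely and properly on each $M_i$ as a symmetry group of $W_i$, such that
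\pt{i} a neighborhood $U$ of $o$ is identified with an open subset of the quotient
$(M_1\times M_2)/G$ by the diagonal action;
\pt{ii} $\CalI=(\CalW_1+\CalW_2)/G$ on $U$;
\pt{iii} over $U$, the quotient map $\bfq$ is a surjective superposition formula for $\CalI$; and
\pt{iv} the maximal integral manifolds of $\hV^{(\infty)}$ and $\cV^{(\infty)}$ through $o$ in $U$
are open subsets of $M_1$ and $M_2$, on which $W_1$ and $W_2$ are the restrictions of $\hV$ and $\cV$.
\end{Theorem}

The proof rests on a normal form (Theorem \ref{thm:normal}). Locally, $M$ is a product
$B_1\times G\times B_2$ on which $\ann\hV$ is spanned by right invariant vector fields on
$B_1\times G$ and $\ann\cV$ by left invariant vector fields on $G\times B_2$. The superposition
formula is then multiplication in $G$.

In \cite{AFV} the group and its actions are reached through five successive coframe adaptations.
The last of these treats semi-simple, abelian and solvable Lie algebras in turn and then uses the Levi
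decomposition. A further theorem on Maurer--Cartan forms \cite[Theorem 5.1]{AFV} produces the map to $G$.
Fels and Ivey \cite{FelsIvey} prove an elliptic, real analytic counterpart of Theorem \ref{thm:main}.
They point out that their more direct construction of the extension gives an alternative approach to
\cite[Theorem 5.1]{AFV}, but it too starts from an adapted Vessiot coframe.

The work closest to ours is that of Eendebak \cite{Eendebak}. Following Vessiot and Vassiliou
\cite{Vassiliou}, he constructs the Lie algebras of tangential symmetries from commuting frames for
the two characteristic distributions, by applying Lie's theory of reciprocal algebras on the common level
sets of the first integrals. Both lemmas of Section 2 belong to this circle of ideas, and commuting
iterated brackets also appear in \cite[Sections 4.1 and 4.2]{AFV}. The lifting argument of Section 4.3 is
the usual one for integrable extensions \cite{BryantGriffiths}, as in \cite{AFV}.

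What we add, and have not found in the literature, is the argument of Section 3. The flows of the two
commuting algebras identify all the level sets with one another in such a way that the variables
separate. Reciprocity can then be applied once, to all the level sets together, and this makes both the coframe
adaptations and the structure theory of Lie algebras unnecessary. Besides elementary facts about flows, we
use only the Frobenius theorem and the theorem of Lie stated in Section 2.2. Since our chart
requires integrating vector fields, the algorithm of \cite{AFV} keeps its value for explicit computation.

Section 2 contains the two preliminary lemmas and Section 3 the normal form. In Section 4 we deduce
Theorem \ref{thm:main} and check that $G$ is the Vessiot group of \cite{AFV}. Section 5 works out an example.

\section{Preliminaries}

\subsection{Commuting frames for a Darboux pair}

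For a Darboux pair $\{\hV,\cV\}$, set
\[
	H_1=\ann\hV,\qquad H_2=\ann\cV,\qquad
	F_1=\ann\hV^{(\infty)},\qquad F_2=\ann\cV^{(\infty)}.
\]
Each $F_i$ is integrable and contains $H_i$. The first two conditions of Definition \ref{def:pair} say that
\begin{equation}\label{eq:transv}
	H_1\cap F_2=0,\qquad H_2\cap F_1=0,\qquad F_1+F_2=TM.
\end{equation}
Put $H=H_1\oplus H_2=\ann(\hV\cap\cV)$. If $X$, $Y$ and $\omega$ are sections of $H_1$, $H_2$ and
$\hV\cap\cV$, then the third condition gives $\omega([X,Y])=-d\omega(X,Y)=0$. Hence
\begin{equation}\label{eq:mixed}
	[H_1,H_2]\subset H.
\end{equation}

\begin{Lemma}\label{lem:frames}
Near any point there are frames $\{X_a\}$ for $H_1$ and $\{Y_b\}$ for $H_2$ with $[X_a,Y_b]=0$.
The real Lie algebras $L_1$ and $L_2$ which they generate satisfy $[L_1,L_2]=0$, and $L_i$ spans $F_i$
at every point.
\end{Lemma}

\begin{proof}
Since $H_1\cap F_2=0$, the Frobenius theorem provides first integrals $f^a$ of $F_2$ whose differentials
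restrict to a basis of $H_1^*$. Likewise there are first integrals $h^b$ of $F_1$ whose differentials
restrict to a basis of $H_2^*$. Let $X_a\in H_1$ and $Y_b\in H_2$ be the dual frames. Each of these vector
fields sends all the functions $f$ and $h$ to constants, so $[X_a,Y_b]$ annihilates these functions. By
\eqref{eq:mixed} the bracket lies in $H$, where the $df^a$ and $dh^b$ form a coframe. It therefore vanishes.

The Jacobi identity now gives $[L_1,L_2]=0$. An iterated bracket of sections of $H_i$ is a combination,
with function coefficients, of elements of $L_i$. Hence $L_i$ spans $F_i$.
\end{proof}

The algebras $L_1$ and $L_2$ may be infinite dimensional, but all their elements are defined on one
fixed neighborhood.

\subsection{Reciprocal Lie algebras}

For a Lie group $G$ and $\lambda\in\lieg=T_eG$, let $\lambda^R$ and $\lambda^L$ be the right and left
invariant vector fields equal to $\lambda$ at $e$. We use the following form of Lie's fundamental
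theorems (see \cite[Chapter V]{Sternberg} and \cite[Section 3.15]{Varadarajan}).

\smallskip
\noindent\emph{If a frame $\{R_i\}$ on a manifold satisfies $[R_i,R_j]=c_{ij}^kR_k$ with constant $c^k_{ij}$,
then there is a Lie group $G$ and, about any given point, a local diffeomorphism to $G$ which sends that
point to $e$ and the $R_i$ to a basis of right invariant vector fields.}

\begin{Lemma}\label{lem:recip}
Let $\liea$ and $\lieb$ be sets of vector fields on a manifold $Z$. Suppose that $[\liea,\lieb]=0$ and that
each set spans $T_oZ$. Then a connected neighborhood of $o$ can be identified with a neighborhood of $e$ in
a Lie group, with $o=e$, so that every element of $\liea$ is right invariant and every element of $\lieb$ is
left invariant.
\end{Lemma}

\begin{proof}
Choose $R_i\in\liea$ and $S_j\in\lieb$ which form two frames on a connected neighborhood of $o$.
If a vector field $f^iR_i$ commutes with all the $S_j$, then $S_jf^i=0$, and so the $f^i$ are constant.
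This applies to each element of $\liea$ and to each bracket $[R_i,R_j]$. By Lie's theorem we may therefore
take the $R_i$, and with them all of $\liea$, to be right invariant fields on a connected neighborhood of
$e$ in a Lie group. Now expand an element of $\lieb$ in a left invariant frame. Both the element and the
frame commute with the $R_i$, so the coefficients are again constant.
\end{proof}

\section{The normal form for a Darboux pair}

\begin{Theorem}\label{thm:normal}
Let $\{\hV,\cV\}$ be a Darboux pair on $M$ and let $o\in M$. There are a Lie group $G$, a connected open
set $Z\subset G$ containing $e$, and balls $B_1$ and $B_2$, with coordinates $s$ and $t$, such that a
neighborhood of $o=(0,e,0)$ has the form
\[
	U=B_1\times Z\times B_2,\qquad F_1=\ker dt,\qquad F_2=\ker ds,
\]
and the frames of Lemma \ref{lem:frames} become
\begin{equation}\label{eq:normal}
	X_a=\xi_a+\lambda_a(s)^R,\qquad Y_b=\eta_b+\mu_b(t)^L .
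\end{equation}
Here $\xi_a$ and $\eta_b$ are vector fields on $B_1$ and $B_2$, and $\lambda_a\colon B_1\to\lieg$ and
$\mu_b\colon B_2\to\lieg$ are smooth maps.
\end{Theorem}

\begin{proof}
{\bf Step 1. The chart.}
By \eqref{eq:transv}, $K=F_1\cap F_2$ has constant rank, and it is integrable. Let $Z$ be a small connected
piece of its leaf through $o$. Choose elements $P_j\in L_1$ whose values at $o$ are a basis for a complement
to $K$ in $F_1$, and elements $Q_k\in L_2$ whose values are a basis for a complement to $K$ in $F_2$.
Let $\varphi_s$ and $\psi_t$ be the time-one flows of $\sum s^jP_j$ and $\sum t^kQ_k$. For small $s$ and $t$
they are defined near $o$. Since $[L_1,L_2]=0$, they commute, $\varphi_s$ preserves every element of $L_2$,
and $\psi_t$ preserves every element of $L_1$. The map
\begin{equation}\label{eq:chart}
	(s,z,t)\longmapsto\varphi_s\psi_t(z)=\psi_t\varphi_s(z),\qquad z\in Z,
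\end{equation}
has invertible differential at $(0,o,0)$, because $F_1+F_2=TM$. After shrinking $Z$, we use it to identify
$B_1\times Z\times B_2$ with a neighborhood of $o$, for small balls $B_1$ and $B_2$.

\smallskip\noindent
{\bf Step 2. Separation of variables.}
The slice $t=0$ consists of the points $\varphi_s(z)$. It therefore lies in a leaf of $F_1$, and it has the
dimension of that leaf. Thus each $X\in L_1$ is tangent to this slice. The map $\psi_t$ preserves $X$ and
carries $(s,z,0)$ to $(s,z,t)$. Consequently $X$ has no component along $B_2$, and its other components are
independent of $t$. In the same way, each $Y\in L_2$ has no component along $B_1$, and its other components
are independent of $s$. Comparing ranks gives $F_1=\ker dt$ and $F_2=\ker ds$.

Next, $Y(Xs^j)=X(Ys^j)=0$ for all $Y\in L_2$. Since $L_2$ spans $\ker ds$, the function $Xs^j$ depends on $s$
alone. Similarly $Yt^k$ depends on $t$ alone. We can therefore write
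\begin{equation}\label{eq:sep}
	X=\xi+X^s,\qquad Y=\eta+Y^t,
\end{equation}
where $\xi$ and $\eta$ are vector fields on $B_1$ and $B_2$, while $X^s$ and $Y^t$ are vector fields on $Z$
depending smoothly on the parameters $s$ and $t$ respectively.

\smallskip\noindent
{\bf Step 3. The group.}
In the bracket of the fields \eqref{eq:sep}, the terms $[\xi,\eta]$, $[\xi,Y^t]$ and $[X^s,\eta]$ vanish.
Hence $[X^s,Y^t]=[X,Y]=0$ for all $s$ and all $t$. In other words, the sets
\[
	\liea=\{\,X^s\mid X\in L_1,\ s\in B_1\,\}
	\quad\text{and}\quad
	\lieb=\{\,Y^t\mid Y\in L_2,\ t\in B_2\,\}
\]
of vector fields on $Z$ commute. Each spans $T_oZ$, because $L_i$ spans $F_i\supset K$.
Apply Lemma \ref{lem:recip} and shrink $Z$ accordingly. Every $X^s$ is now right invariant and every $Y^t$ is
left invariant. This gives \eqref{eq:normal}, with $\lambda_a(s)=X_a^s(e)$ and $\mu_b(t)=Y_b^t(e)$.
\end{proof}

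\section{The superposition formula}

In Sections 4.1--4.3 we prove Theorem \ref{thm:main}. We take $U$ as in Theorem \ref{thm:normal}, small
enough to lie in the domain of the coframe of Definition \ref{def:dec}.

\subsection{The group actions and the quotient map}

The formulas \eqref{eq:normal} make sense on the whole group. Define
\[
\begin{aligned}
	M_1&=B_1\times G, &\quad D_1&=\spn\{\,\xi_a+\lambda_a(s)^R\,\}, &\quad W_1&=\ann D_1,\\
	M_2&=G\times B_2, &\quad D_2&=\spn\{\,\eta_b+\mu_b(t)^L\,\}, &\quad W_2&=\ann D_2 .
\end{aligned}
\]
The $\xi_a$ are pointwise independent, since $H_1\cap\ker ds=0$, and so are the $\eta_b$. Hence $D_1$ and $D_2$
have constant rank. On the slices $t=0$ and $s=0$ of $U$, which are open in $M_1$ and $M_2$, they agree with
$H_1$ and $H_2$. This proves part {\bf[iv]}.

The free and proper actions
\[
	k\cdot(s,g)=(s,gk^{-1}),\qquad k\cdot(h,t)=(kh,t),\qquad k\in G,
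\]
preserve $D_1$ and $D_2$. The orbits of the diagonal action are the fibers of the submersion
\begin{equation}\label{eq:q}
	\bfq\colon M_1\times M_2\to B_1\times G\times B_2,\qquad \bfq\big((s,g),(h,t)\big)=(s,gh,t),
\end{equation}
which has the cross-section $\zeta(s,g,t)=((s,g),(e,t))$. Since $U$ is open in $B_1\times G\times B_2$, part
{\bf[i]} follows.

\subsection{The quotient differential system}

We now work on $N=\bfq^{-1}(U)$, and regard $TM_i$ and $D_i$ as subbundles of $TN$ and $T^*M_i$ and $W_i$ as
subbundles of $T^*N$. Put
\[
	D=D_1\oplus D_2,\qquad W=W_1\oplus W_2=\ann D,\qquad \CalW=\CalW_1+\CalW_2 .
\]
The product map $(g,h)\mapsto gh$ sends $(\lambda^R,0)$ to $\lambda^R$ and $(0,\mu^L)$ to $\mu^L$.
Therefore $\bfq_*$ sends the given frames of $D_1$ and $D_2$ to the $X_a$ and the $Y_b$, and
\begin{equation}\label{eq:iso}
	\bfq_*\colon D_1\to H_1,\qquad \bfq_*\colon D_2\to H_2,\qquad \bfq_*\colon D\to H
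\end{equation}
are isomorphisms at each point of $N$.

\begin{Lemma}\label{lem:gen}
On $N$, the system $\CalW$ is algebraically generated by the sections of $W$ and the $2$-forms
$\bfq^*\hOmega$ and $\bfq^*\cOmega$.
\end{Lemma}

\begin{proof}
The map $\bfq_*$ is injective on $TM_1$ and carries $D_1$ onto $H_1=\ann\hV$. So the annihilator of $D_1$ in
$T^*N$ has two descriptions,
\[
	W_1+T^*M_2=\bfq^*\hV+T^*M_2 .
\]
Consider the differential ideal generated by this bundle, and recall that $T^*M_2$ is integrable. By the first
description, the ideal is algebraically generated by its 1-forms and the forms $d\alpha$, where $\alpha$ is a
section of $W_1$ over $M_1$. By the second description, together with \eqref{eq:V} and the hypothesis that
$\hCalV$ is Pfaffian, it is algebraically generated by its 1-forms and the $\bfq^*\cOmega$. Hence the $d\alpha$
and the $\bfq^*\cOmega$, restricted to $D_1$, generate the same $C^\infty(N)$-module.

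Both families have zero interior product with $D_2$. For the $d\alpha$ this holds because they come from $M_1$,
and for the $\bfq^*\cOmega$ because the $\csigma$ vanish on $H_2=\bfq_*D_2$. The two families therefore generate
the same module when restricted to $D$, that is, modulo $W$. The same argument applies to the derivatives of the
sections of $W_2$ and the forms $\bfq^*\hOmega$.
\end{proof}

We can now prove part {\bf[ii]}. The forms $\bfq^*\theta$ annihilate $D$, by \eqref{eq:iso}, and so lie in $W$.
Hence \eqref{eq:I} and Lemma \ref{lem:gen} give $\bfq^*\CalI\subset\CalW$.

Conversely, let $\omega$ be a form on $U$ with $\bfq^*\omega\in\CalW$. Write $\sigma$ for the combined list
$(\hsigma,\csigma)$ and $\Omega^\ell$ for the members of $(\hOmega,\cOmega)$. After subtracting multiples of the
$\theta$, which lie in $\CalI$, we may suppose that $\omega$ involves only the $\sigma$. By \eqref{eq:iso}, the
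$\bfq^*\sigma$ are a basis for a complement to $W$ in $T^*N$. Lemma \ref{lem:gen} thus gives
\[
	\bfq^*\omega\equiv\sum_\ell\tau_\ell\wedge\bfq^*\Omega^\ell \mod W,
\]
with forms $\tau_\ell$ on $N$ which involve only the $\bfq^*\sigma$. Since both sides involve only the
$\bfq^*\sigma$, this congruence is an equality. Pulling it back by $\zeta$, we find
$\omega=\sum\zeta^*\tau_\ell\wedge\Omega^\ell\in\CalI$, as required.

\subsection{Surjectivity}

By part {\bf[ii]}, $\bfq$ is a superposition formula over $U$. Let $\phi\colon S\to U$ satisfy $\phi^*\CalI=0$.
Since $\bfq$ is a submersion,
\[
	\tilde S=\{\,(u,n)\in S\times N\mid\phi(u)=\bfq(n)\,\}
\]
is a manifold. Let $\rho\colon\tilde S\to S$ and $\tilde\phi\colon\tilde S\to N$ be the projections. A tangent
vector to $\tilde S$ is a pair $(v,w)$ with $\phi_*v=\bfq_*w$. Because $\phi_*v\in H$, \eqref{eq:iso} shows that for
each $v$ there is exactly one such $w$ in $D$. The system $\tilde\phi^*W$ therefore has constant rank, and its
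annihilator is a complement to the fibers of $\rho$.

Moreover $\tilde\phi^*\bfq^*\Omega^\ell=\rho^*\phi^*\Omega^\ell=0$. By Lemma \ref{lem:gen}, the derivative of any
section of $\tilde\phi^*W$ then vanishes modulo $\tilde\phi^*W$. The Frobenius theorem gives a leaf through each
point of $\tilde S$, and this leaf is locally the graph of a map $(\phi_1,\phi_2)$ from an open subset of $S$ to
$M_1\times M_2$ with
\[
	\phi_1^*W_1=0,\qquad\phi_2^*W_2=0,\qquad\phi=\bfq\circ(\phi_1,\phi_2).
\]
The lift is an immersion whenever $\phi$ is. This proves part {\bf[iii]} and completes the proof of
Theorem \ref{thm:main}. \qed

\begin{Remark}
The actions are transverse to $W_1$ and $W_2$, in the sense that no non-zero vector of $D_i$ is tangent to an
orbit, because the $\xi_a$ and the $\eta_b$ are independent. To work entirely inside $M$, as in \cite{AFV}, choose
a neighborhood $Z_0$ of $e$ with $Z_0Z_0\subset Z$. Then $\bfq$ restricts to a superposition formula
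\[
	\Sigma\colon(B_1\times Z_0)\times(Z_0\times B_2)\to M
\]
on a product of integral manifolds of $\hV^{(\infty)}$ and $\cV^{(\infty)}$, where $G$ acts locally. It is
surjective over $B_1\times Z_0\times B_2$, since the lift above may be taken through any point of a fiber.
\end{Remark}

\subsection{The Vessiot algebra}

The following two remarks are not needed for Theorem \ref{thm:main}. They relate $G$ to the constructions of
\cite{AFV}, \cite{Eendebak} and \cite{Vassiliou}.

\begin{Remark}
The Lie algebra $\lieg$ is independent of all choices. To see this, let $T$ be a section of $K$ over $U$ which is
an infinitesimal symmetry of $H_1$. By \eqref{eq:normal}, $[T,X_a]$ annihilates the $s^j$, so it lies in
$H_1\cap F_2=0$. Thus $T$ commutes with $L_1$. The left invariant fields also commute with $L_1$, so the
coefficients of $T$ in a left invariant frame are first integrals of $F_1$. Hence $T=\nu(t)^L$ for some
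$\nu\colon B_2\to\lieg$. Conversely, every such field commutes with the $X_a$. So $\lieg$ is the algebra of
restrictions to $Z$ of the symmetries of $\hV$ tangent to $K$.

The generators of the Vessiot group action on $M$ which preserves $\hV$ in \cite[Section 5.2]{AFV} are symmetries
of this kind, and they form a frame for $K$. Therefore $\lieg$ is the Vessiot algebra.
\end{Remark}

\begin{Remark}
The final coframes of \cite[Theorem 4.1]{AFV} can be read off from the normal form. Choose $\lieg$-valued 1-forms
$A$ on $B_1$ and $C$ on $B_2$ with $A(\xi_a)=\lambda_a$ and $C(\eta_b)=\mu_b$, and set
\[
	\hat\theta=g^{-1}dg-\Ad_{g^{-1}}A,\qquad \check\theta=dg\,g^{-1}-\Ad_gC .
\]
The components of $\hat\theta$ lie in $\hV$, those of $\check\theta$ lie in $\cV$, and either set forms a coframe
with $ds$ and $dt$. The Maurer--Cartan equations give
\[
\begin{aligned}
	d\hat\theta+\tfrac12[\hat\theta,\hat\theta]&=-\Ad_{g^{-1}}\big(dA-\tfrac12[A,A]\big),\\
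	d\check\theta-\tfrac12[\check\theta,\check\theta]&=-\Ad_{g}\big(dC+\tfrac12[C,C]\big).
\end{aligned}
\]
The right-hand sides involve only $ds$ and only $dt$ respectively, which is the form of the structure equations
obtained there.
\end{Remark}

\section{An example}

\begin{Example}
Consider Goursat's equation
\begin{equation}\label{eq:goursat}
	u_{xy}=\frac{u_xu_y}{u-x},\qquad u\neq x,\quad u_y>0,
\end{equation}
which is used in \cite[Example 6.1]{AFV} to illustrate the coframe adaptations. Put $v=u_x/(u-x)$, $v_1=D_xv$ and
$w=u_{yy}/u_y$. The first integrals of the singular systems are $s=(x,v,v_1)$ and $t=(y,w)$, and $(s,u,u_y,t)$ are
coordinates on the 7-dimensional equation manifold. The commuting frames are
\[
\begin{aligned}
	X_1&=\partial_x+v_1\partial_v+v\big((u-x)\,\partial_u+u_y\,\partial_{u_y}\big), &\qquad X_2&=\partial_{v_1},\\
	Y_1&=\partial_y+u_y\,\partial_u+w\,u_y\,\partial_{u_y}, &\qquad Y_2&=\partial_w .
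\end{aligned}
\]
These are already in the separated form \eqref{eq:sep}, so we may pass directly to Step 3. The set $\liea$ spans the
algebra with basis $u\partial_u+u_y\partial_{u_y}$, $\partial_u$, and $\lieb$ spans the algebra with basis
$u_y\partial_{u_y}$, $u_y\partial_u$. These are the right and left invariant vector fields on the affine group, and
\eqref{eq:normal} holds with $\lambda_2=\mu_2=0$ and
\[
	g=\begin{bmatrix}u_y&u\\0&1\end{bmatrix},\qquad
	\lambda_1=\begin{bmatrix}v&-xv\\0&0\end{bmatrix},\qquad
	\mu_1=\begin{bmatrix}w&1\\0&0\end{bmatrix}.
\]
The integral curves of $W_1$ and $W_2$ parametrized by $x$ and $y$ satisfy $g_1'=\lambda_1g_1$ and $g_2'=g_2\mu_1$,
where $v(x)$ and $w(y)$ are arbitrary. They are given by
\[
	g_1=\begin{bmatrix}-1/f'&x-f/f'\\0&1\end{bmatrix},\qquad
	g_2=\begin{bmatrix}h'&h\\0&1\end{bmatrix},
\]
for functions $f(x)$ and $h(y)$ with $f'<0<h'$. The superposition formula $g=g_1g_2$ now gives the known general
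solution of \eqref{eq:goursat},
\[
	u=x-\frac{f(x)+h(y)}{f'(x)} .
\]
\end{Example}

\end{document}
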